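# Short Proofs that Extra Gradient Succeeds where Optimism Fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng et al. (2023) showed that periodic bilinear zero-sum games separate extra-gradient (EG) from optimistic gradient descent ascent (OGDA) and negative momentum (NM): the first converges exponentially, while the other two can diverge for every choice of parameters. We give a short, self-contained proof of this separation with the same rates. Convergence follows from a one-line norm identity. For divergence, we record the second player's strategy through the gradient it induces. This removes time from the equations and leaves a monic quartic that is visibly negative at $-1$. We also reprove the two theorems of Feng et al. on convergent perturbed games, so all four of their theorems are covered. No stability test, Floquet theorem or computer algebra is used.

## 1 Introduction

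Two players who repeatedly face a changing zero-sum game are, in round $t$, playing

$$\min_{x\in\mathbb R^n}\max_{y\in\mathbb R^m}\ x^\top A_t\,y .$$

The basic question about a learning rule in this setting is whether the strategies themselves, and not just their averages, approach equilibrium.

**Last Iterate Convergence.** For constant $A_t$, the answer is yes for EG (Korpelevich, 1976), for OGDA (Popov, 1980; Daskalakis et al., 2018; Liang and Stokes, 2019) and for NM (Gidel et al., 2019). Feng et al. (2023) discovered that only EG keeps this property when $A_t$ is periodic. Their proof passes through the spectra of products of block matrices, which prompts the question:

> *Can the separation be read directly from the update rules?*

**Our contributions.** We show that it can. The theorems below are those of Feng et al. (2023), with the same numbering. Our contribution is the proofs.

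- For **periodic games**, we prove the separation, which is their main result. EG converges at the stated spectral rate (Theorem 3.1), and OGDA and NM diverge (Theorem 3.2). Our argument gives divergence for all real momentum parameters and for every initial condition outside a proper subspace.
- For **convergent perturbed games**, we prove that all three methods converge under summable perturbations (Theorem 3.3), and that EG converges under any vanishing perturbation (Theorem 3.4).

**Related work on time-varying games.** The closest later work is Feng et al. (2024), which proves a separation for multiplicative-weights methods on the simplex. Its convergence proof uses a decreasing KL-divergence and LaSalle's principle, and it does not give the rate in Theorem 3.1. Its instability proof computes eigenvalues of the Jacobian of a two-step map. Chen and Yu (2025) treat perturbed monotone games through the tangent residual. Hadiji et al. (2024) study tracking in time-varying variational inequalities, and Fujimoto et al. (2024) study divergence caused by synchronization with a periodic game. We know of no later proof of the unconstrained separation itself.

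**Technical Comparison.** The table lists the steps in Feng et al. (2023) and what replaces them.

| Theorem | Feng et al. (2023) | This paper |
|---|---|---|
| 3.1 | Schur test for each round, normality, Jordan blocks at $1$, conversion of a fixed-point residual into $\Delta_{i,t}$ | One norm identity and one invariant subspace |
| 3.2 | Characteristic polynomials of two $6\times6$ products, Schur test and a limiting argument, eigenvector case analysis | One substitution, two $2\times2$ determinants, the intermediate value theorem |
| 3.3 | Schur test, explicit eigenbases, Gronwall's lemma, residual conversion for each method | Scalar games and variation of constants |
| 3.4 | Eigenspace splitting and a quantitative contradiction | The same norm identity, telescoped |

The step we have not seen elsewhere is the substitution in Lemma 2, an explicit instance of the Floquet idea of removing periodicity by a change of variables. The other ingredients are known:

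- Lemma 1 is the bilinear case of Korpelevich's inequality.
- Looking at the first factor of a product that moves a vector is the classical argument for projections and paracontractions (Halperin, 1962; Nelson and Neumann, 1987). Feng et al. (2023, Appendix B) also use it, after their spectral analysis.
- The reduction of a constant game to scalar games, and the resulting characteristic polynomials, are standard (Gidel et al., 2019; Zhang and Yu, 2020; Xue and Bailey, 2026).
- Treating summable perturbations by variation of constants is classical (see Benzaid and Lutz, 1987).

None of these works is needed to check the proofs.

**Organization.** Section 2 fixes notation, Section 3 states the results, Section 4 works out an example, and Section 5 concludes. Appendices A–D prove the four theorems. The separation needs only Section 3.1 and Appendices A and B.

## 2 Preliminaries

### 2.1 Definitions

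We write $\|\cdot\|$ for the Euclidean and operator norms, $\rho(\cdot)$ for the spectral radius, and $z_t=(x_t,y_t)$. Implied constants never depend on $t$. The equilibria of the game $A$ are the pairs with $A^\top x=0$ and $Ay=0$.

**Time-varying games.** A game is *periodic* if $A_{t+T}=A_t$ for all $t$. We then measure progress by

$$\Delta_{i,t}=\|A_i^\top x_t\|+\|A_iy_t\|,\qquad i\in[T]=\{1,\dots,T\}.$$

A game is *convergent perturbed* if $A_t=A+B_t$ with $B_t\to0$. We then use $\Delta_t=\|A^\top x_t\|+\|Ay_t\|$. We leave aside the trivial cases in which all $A_i$ vanish or $A=0$, where these quantities are zero.

**Learning dynamics.** For a step size $\eta>0$, the three methods are

$$\begin{aligned}x_{t+1/2}&=x_t-\eta A_ty_t,& y_{t+1/2}&=y_t+\eta A_t^\top x_t,\\ x_{t+1}&=x_t-\eta A_ty_{t+1/2},& y_{t+1}&=y_t+\eta A_t^\top x_{t+1/2},\end{aligned}\tag{EG}$$

$$\begin{aligned}x_{t+1}&=x_t-2\eta A_ty_t+\eta A_{t-1}y_{t-1},\\ y_{t+1}&=y_t+2\eta A_t^\top x_t-\eta A_{t-1}^\top x_{t-1},\end{aligned}\tag{OGDA}$$

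$$\begin{aligned}x_{t+1}&=x_t-\eta A_ty_t+\beta_1(x_t-x_{t-1}),\\ y_{t+1}&=y_t+\eta A_{t+1}^\top x_{t+1}+\beta_2(y_t-y_{t-1}).\end{aligned}\tag{NM}$$

The *state* $X_t$ is $z_t$ for EG and $(z_t,z_{t-1})$ for the other two methods. The *iterative matrix* of round $t$ is the matrix taking $X_t$ to $X_{t+1}$.

### 2.2 Difference systems

We use two textbook facts.

**(F1)** A $d\times d$ matrix $Q$ satisfies $\|Q^k\|=O(k^{d-1}\rho(Q)^k)$ as $k\to\infty$. If it has $d$ distinct eigenvalues, then $\|Q^k\|=O(\rho(Q)^k)$.

**(F2)** Suppose $C_2w_{t+1}+C_1w_t+C_0w_{t-1}=0$, with constant square matrices and $C_2$ invertible. Then $W_t=(w_t,w_{t-1})$ satisfies $W_{t+1}=LW_t$ for a constant matrix $L$. Its eigenvectors have the form $(\mu w,w)$, so its eigenvalues are the roots of the *characteristic polynomial* $\det(\mu^2C_2+\mu C_1+C_0)$.

## 3 Main results

### 3.1 Learning dynamics as linear difference systems

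Each half of the separation comes from one way of writing the dynamics. For EG, put

$$J_t=\eta\begin{bmatrix}0&A_t\\-A_t^\top&0\end{bmatrix},\qquad M_t=I-J_t+J_t^2 .$$

The two half-steps are $z_{t+1/2}=z_t-J_tz_t$ and $z_{t+1}=z_t-J_tz_{t+1/2}$, so $z_{t+1}=M_tz_t$.

**Lemma 1.** *For every $z$,*
$$\|M_tz\|^2\le\|z\|^2-\big(1-\eta^2\|A_t\|^2\big)\|J_tz\|^2 .$$

*Proof.* Since $J_t^\top=-J_t$, we have $M_t^\top M_t=(I+J_t^2)^2-J_t^2=I+J_t^2+J_t^4$. Hence
$$\|M_tz\|^2=\|z\|^2-\|J_tz\|^2+\|J_t^2z\|^2 .$$
Now use $\|J_t^2z\|\le\eta\|A_t\|\,\|J_tz\|$. ∎

For OGDA and NM, we consider the 2-periodic game of Feng et al. (2023):

$$A_t=(-1)^{t+1}\,[\,1,\ -1\,],\qquad x_t\in\mathbb R,\quad y_t\in\mathbb R^2. \tag{1}$$

**Lemma 2.** *In game (1), let $u_t=A_ty_t$. Then $(x_t,u_t)$ obeys a recurrence with constant coefficients, whose characteristic polynomial is*

$$p(\mu)=\begin{cases}(\mu^2-1)\mu^2-2\eta^2(4\mu^2-1)&\text{for OGDA},\\ (\mu^2-1)(\mu-\beta_1)(\mu+\beta_2)+2\eta^2\mu^3&\text{for NM}.\end{cases}$$

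*Proof.* Multiply the update of $y$ by $A_{t+1}$, using $A_{t+1}=-A_t=A_{t-1}$ and $A_tA_t^\top=2$. OGDA becomes

$$x_{t+1}=x_t-2\eta u_t+\eta u_{t-1},\qquad u_{t+1}=-u_t-4\eta x_t-2\eta x_{t-1},$$

and NM becomes

$$x_{t+1}=x_t-\eta u_t+\beta_1(x_t-x_{t-1}),\qquad u_{t+1}=-u_t+2\eta x_{t+1}-\beta_2(u_t+u_{t-1}).$$

The respective determinants in (F2) are

$$\begin{vmatrix}\mu(\mu-1)&\eta(2\mu-1)\\2\eta(2\mu+1)&\mu(\mu+1)\end{vmatrix},\qquad \begin{vmatrix}(\mu-1)(\mu-\beta_1)&\eta\mu\\-2\eta\mu^2&(\mu+1)(\mu+\beta_2)\end{vmatrix}.\qquad∎$$

### 3.2 Periodic games

Let $K=\bigcap_{i\in[T]}\ker J_i$ be the space of common equilibria.

**Theorem 3.1.** *Run EG in a game of period $T$ with $\eta<1/\sigma$, where $\sigma=\max_i\|A_i\|$. Let $\lambda_*$ be the largest modulus of an eigenvalue other than $1$ of $P=M_T\cdots M_1$. Then $\lambda_*<1$, and*
$$\Delta_{i,t}=O\big(t^{\,n+m-1}\lambda_*^{t/T}\big)\qquad\text{for all } i\in[T].$$
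*At the same rate, $z_t$ converges to the orthogonal projection of $z_0$ onto $K$.*

By Lemma 1, each round either fixes a vector or strictly shortens it. A full period therefore shortens every nonzero vector orthogonal to $K$. Appendix A gives the proof.

**Theorem 3.2.** *Run OGDA or NM in game (1), with any $\eta>0$ and any real $\beta_1,\beta_2$. Let $\lambda$ be the largest modulus of a root of $p$. Then $\lambda>1$, and for every initial state outside a proper linear subspace of $\mathbb R^6$,*
$$\max_{s\in[t]}\Delta_{i,s}=\Omega(\lambda^t),\qquad i\in\{1,2\}.$$
*Moreover, $\lambda^2$ is the largest modulus among the eigenvalues of the product of the iterative matrices over one period, after one copy each of $1$ and $\beta_2^2$ is removed. (For OGDA, read $\beta_2=0$.)*

The reason is that $p(-1)<0$ whatever the parameters. Appendix B gives the proof.

**Remark.** The last sentence of the theorem identifies $\lambda$ with the rate in Feng et al. (2023, Appendix C). Some initial states must be excluded, since an equilibrium stays fixed; their proof constructs particular divergent ones. If the players use different step sizes $\eta_1,\eta_2>0$, our proof is unchanged with $\eta_1\eta_2$ in place of $\eta^2$ in $p$.

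### 3.3 Convergent perturbed games

Here $\sigma=\|A\|$, and $M$ denotes the iterative matrix of the chosen method in the constant game $A$.

**Theorem 3.3.** *Suppose $\sum_t\|B_t\|<\infty$, and run one of the following:*

- *EG with $\eta<1/\sigma$;*
- *OGDA with $\eta<1/(2\sigma)$;*
- *NM with $\eta<1/\sigma$, $\beta_1=-\tfrac12$ and $\beta_2=0$.*

*Let $r$ be the largest modulus of an eigenvalue other than $1$ of $M$. Then $0<r<1$, and*
$$\Delta_t=O\Big(r^t+\sum_{s=0}^{t}r^{t-s}\|B_s\|\Big)=O\Big(\max\Big\{r^{t/2},\ \sum_{s\ge t/2}\|B_s\|\Big\}\Big).\tag{2}$$

The second bound is the one stated by Feng et al. (2023). A bound of the first form occurs inside their proof. Our proof, in Appendix C, needs only that the constant game has bounded iterates and geometrically decaying gradients.

**Theorem 3.4.** *In any convergent perturbed game, EG with $\eta<1/\sigma$ satisfies $\Delta_t\to0$.*

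This follows by summing Lemma 1 over $t$; see Appendix D. For EG, the original statements of Theorems 3.3 and 3.4 assume the smaller range $\eta<1/(2\sigma)$.

## 4 Example

In game (1), both sides of the separation have closed forms.

For EG we have $J_2=-J_1$, so $P=I+J_1^2+J_1^4$. Also $J_1^2=-2\eta^2I$ on $K^\perp$. Thus $P$ acts on $K^\perp$ as multiplication by $1-2\eta^2+4\eta^4$. This number is less than $1$ exactly when $\eta<1/\sqrt2=1/\sigma$.

For OGDA, $p$ is quadratic in $\mu^2$, and
$$\lambda^2=\tfrac12\Big(1+8\eta^2+\sqrt{1+8\eta^2+64\eta^4}\Big),$$
in agreement with the eigenvalue found by Feng et al. (2023). At $\eta=\tfrac12$, the factor per period is $\tfrac34$ for EG and $(3+\sqrt7)/2$ for OGDA.

## 5 Discussion

EG evaluates both of its gradients in the same game, so Lemma 1 holds in every round regardless of how the game changes. OGDA combines gradients from consecutive games. In game (1), the sign change turns its correction term $2x_t-x_{t-1}$ into $2x_t+x_{t-1}$, and Lemma 2 records the effect. Our arguments do not determine how far summability can be weakened for OGDA and NM in Theorem 3.3.

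## References

- Z. Benzaid and D. A. Lutz. Asymptotic representation of solutions of perturbed systems of linear difference equations. *Stud. Appl. Math.* 77, 1987.
- Y. Chen and J. Yu. Classic but everlasting: Traditional gradient-based algorithms converge fast even in time-varying multi-player games. *ICLR*, 2025.
- C. Daskalakis, A. Ilyas, V. Syrgkanis and H. Zeng. Training GANs with optimism. *ICLR*, 2018.
- Y. Feng, H. Fu, Q. Hu, P. Li, I. Panageas, B. Peng and X. Wang. On the last-iterate convergence in time-varying zero-sum games: Extra gradient succeeds where optimism fails. *NeurIPS*, 2023. arXiv:2310.02604.
- Y. Feng, P. Li, I. Panageas and X. Wang. Last-iterate convergence separation between extra-gradient and optimism in constrained periodic games. *UAI*, 2024. arXiv:2406.10605.
- Y. Fujimoto, K. Ariu and K. Abe. Synchronization in learning in periodic zero-sum games triggers divergence from Nash equilibrium. arXiv:2408.10595, 2024.
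- G. Gidel et al. Negative momentum for improved game dynamics. *AISTATS*, 2019.
- H. Hadiji, S. Sachs and C. Guzmán. Tracking solutions of time-varying variational inequalities. arXiv:2406.14059, 2024.
- I. Halperin. The product of projection operators. *Acta Sci. Math. (Szeged)* 23, 1962.
- G. M. Korpelevich. The extragradient method for finding saddle points and other problems. *Ekonomika i Mat. Metody* 12, 1976.
- T. Liang and J. Stokes. Interaction matters: A note on non-asymptotic local convergence of generative adversarial networks. *AISTATS*, 2019.
- S. Nelson and M. Neumann. Generalizations of the projection method with applications to SOR theory for Hermitian positive semidefinite linear systems. *Numer. Math.* 51, 1987.
- L. D. Popov. A modification of the Arrow–Hurwicz method for search of saddle points. *Math. Notes* 28, 1980.
- G. Xue and J. P. Bailey. From scalar games to unconstrained network zero-sum games: Transfer principles for gradient-based learning. arXiv:2610.42087, 2026.
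- G. Zhang and Y. Yu. Convergence of gradient methods on bilinear zero-sum games. *ICLR*, 2020. arXiv:1908.05699.

## A Omitted Proofs from Theorem 3.1

Each $M_t$ fixes $K$ pointwise. It also preserves $K^\perp$, because the range of $M_t-I=J_t(J_t-I)$ lies in $(\ker J_t)^\perp\subseteq K^\perp$. Hence $z_t=z^*+v_t$, where $z^*$ is the projection of $z_0$ onto $K$, $v_t\in K^\perp$ and $v_{t+1}=M_tv_t$. Likewise $P=I\oplus Q$ on $K\oplus K^\perp$.

Take a nonzero $v\in K^\perp$, and let $j\in[T]$ be the first index with $J_jv\ne0$. The earlier matrices fix $v$, so Lemma 1 gives
$$\|Qv\|=\|M_T\cdots M_jv\|\le\|M_jv\|<\|v\|.$$
The unit sphere is compact, so $\|Q\|<1$. The eigenvalues of $P$ other than $1$ are therefore exactly those of $Q$, and $\lambda_*=\rho(Q)<1$.

Put $k=\lfloor(t-1)/T\rfloor\ge t/T-1$. By Lemma 1 and (F1),
$$\|v_t\|\le\|v_{kT+1}\|=\|Q^kv_1\|=O\big(t^{\,n+m-1}\lambda_*^{t/T}\big).$$
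Since $z^*$ is a common equilibrium, $\Delta_{i,t}\le2\sigma\|v_t\|$. ∎

## B Omitted Proofs from Theorem 3.2

In Lemma 2, $p(-1)$ equals $-6\eta^2$ for OGDA and $-2\eta^2$ for NM. Since $p$ is a monic quartic, it has a real root below $-1$. Thus $\lambda>1$.

Let $W_t=(x_t,u_t,x_{t-1},u_{t-1})$, so that $W_t=L^tW_0$ by (F2). Choose a unit left eigenvector $\ell\in\mathbb C^4$ of $L$ whose eigenvalue has modulus $\lambda$. For both values of $i$ we have $\Delta_{i,t}=\sqrt2\,|x_t|+|u_t|$. Therefore
$$\Delta_{i,t}+\Delta_{i,t-1}\ge\|W_t\|\ge|\ell W_t|=\lambda^t\,|\ell W_0|.$$
The linear map from initial states to $W_0$ is onto $\mathbb R^4$, so $\ell W_0$ vanishes only on a proper subspace. This proves divergence.

To identify the rate, let $\bar y_t$ be the sum of the two coordinates of $y_t$. It obeys $\bar y_{t+1}=\bar y_t+\beta_2(\bar y_t-\bar y_{t-1})$, whose matrix $N$ has eigenvalues $1$ and $\beta_2$. The change of coordinates $X_t\mapsto(W_t,\bar y_t,\bar y_{t-1})$ is invertible and depends only on the parity of $t$. So the product of the iterative matrices over one period is similar to $L^2\oplus N^2$, and $\rho(L^2)=\lambda^2$. ∎

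## C Omitted Proofs from Theorem 3.3

Let $D$ be the linear map that sends the state $X_t$ to $(A^\top x_t,Ay_t)$. Then $\Delta_t\le\sqrt2\,\|DX_t\|$.

**Lemma 3.** *With the parameters of Theorem 3.3, we have $0<r<1$, and there is a constant $C$ such that $\|M^k\|\le C$ and $\|DM^k\|\le Cr^k$ for all $k\ge0$.*

*Proof.* In the bases of a singular value decomposition of $A$, the constant game splits into scalar games, one for each singular value $a>0$, and coordinates in $\ker A^\top$ or $\ker A$.

A kernel coordinate is either constant or follows $w_{t+1}=(w_t+w_{t-1})/2$. It is therefore bounded, and its eigenvalues lie in $\{1,0,-\frac12\}$. The map $D$ ignores it.

By (F1), it remains to show that each scalar game has a recurrence with distinct characteristic roots, all inside the unit disk and not all zero. Put $h=\eta a$ and $w=x+\mathrm iy$.

*EG* ($0<h<1$). Here $w_{t+1}=(1-h^2+\mathrm ih)w_t$. The factor has squared modulus $1-h^2+h^4\in(0,1)$.

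*OGDA* ($0<h<\frac12$). Here $w_{t+1}=(1+2\mathrm ih)w_t-\mathrm ih\,w_{t-1}$. With $d=\sqrt{1-4h^2}\in(0,1)$, the two roots are $(1\pm d)/2+\mathrm ih$. Their squared moduli are $(1\pm d)/2\in(0,1)$.

*NM* ($0<h<1$). The characteristic polynomial of the recurrence for $(x_t,y_t)$ is
$$\begin{vmatrix}(\mu-1)(\mu+\frac12)&h\mu\\-h\mu^2&\mu(\mu-1)\end{vmatrix}=\mu\,q(\mu),\qquad q(\mu)=(\mu-1)^2\big(\mu+\tfrac12\big)+h^2\mu^2 .$$
Since $q(-1)<0<q(-\frac12)$, the cubic $q$ has a root $\mu_0\in(-1,-\frac12)$. It has no root in $[0,\infty)$, yet its roots sum to $\frac32-h^2>0$. So the other two roots form a nonreal conjugate pair. The product of all three roots is $-\frac12$, so this pair has squared modulus $1/(2|\mu_0|)<1$. ∎

*Proof of Theorem 3.3.* For $t\ge1$, write $X_{t+1}=(M+E_t)X_t$. The entries of the iterative matrix are polynomials in the entries of the bounded matrices $A_{t-1},A_t,A_{t+1}$. Hence
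$$\|E_t\|=O\big(\|B_{t-1}\|+\|B_t\|+\|B_{t+1}\|\big),$$
which is summable.

The norm $\|X\|_*=\sup_{k\ge0}\|M^kX\|$ satisfies $\|X\|\le\|X\|_*\le C\|X\|$ and $\|MX\|_*\le\|X\|_*$. Thus $\|X_{t+1}\|_*\le(1+C\|E_t\|)\|X_t\|_*$, and so $X_t$ is bounded.

Unrolling the recurrence gives
$$DX_t=DM^{t-1}X_1+\sum_{s=1}^{t-1}DM^{t-1-s}E_sX_s ,$$
and Lemma 3 yields the first bound in (2). In that bound, the terms with $s<t/2$ total $O(r^{t/2})$, and the remaining terms total at most $\sum_{s\ge t/2}\|B_s\|$. This gives the second bound. ∎

## D Omitted Proofs from Theorem 3.4

Since $\eta\|A_t\|\to\eta\sigma<1$, Lemma 1 provides $c>0$ such that, for all large $t$,
$$c\,\|J_tz_t\|^2\le\|z_t\|^2-\|z_{t+1}\|^2 .$$
So $z_t$ is bounded, and summing over $t$ shows that $J_tz_t\to0$. Consequently
$$\Delta_t\le\|A_t^\top x_t\|+\|A_ty_t\|+2\|B_t\|\,\|z_t\|\le\frac{\sqrt2}{\eta}\|J_tz_t\|+2\|B_t\|\,\|z_t\|\longrightarrow0.\qquad∎$$
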